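\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{A standing wave phase gate for trapped ions in an arbitrary state of motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A resonant standing wave is known to give a phase gate for trapped ions in
thermal motion if the wave can be linearized. We show that the linearization
is not necessary. For any Lamb-Dicke parameters and any number of
commensurate modes, ${\rm polylog}(1/\epsilon)$ standing wave kicks implement
an arbitrary phase gate with error $\epsilon$ in the operator norm. One pulse
train therefore serves all states of motion, and it also serves all laser
intensities in a prescribed interval. For incommensurate modes the number and
the area of the pulses remain independent of the temperature. The scheme also
generates maximally entangled states of $N$ ions. We prove that the phase of
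a standing wave gate which works for all states of motion cannot be tuned by
the pulse amplitudes, and that such a gate needs a pulse area of at least
order $\eta^{-2}$. 03.67.Lx, 37.10.Ty, 03.65.Vf.
\end{abstract}

Quantum algorithms \cite{shor} can only be put to use if the underlying logic
gates are very accurate. Trapped ions are among the best systems for this
purpose. Since the proposal of Cirac and Zoller \cite{cz} the ions have been
coupled through their collective vibration. Because this vibration is heated
by the environment, one looks for gates which do not depend on its state.
The standard solution is a force which depends on the qubit state and
conserves it \cite{sm,msj,leib}. A simple example is due to Zou, Pahlke and
Mathis \cite{zpm}. They showed that a resonant standing wave, applied for one
trap period, gives a phase gate and GHZ states without a rotating wave
approximation for the vibration. Their analysis keeps one mode and the first
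order in the Lamb-Dicke parameter $\eta$. Shaped pulses have since removed
the restriction to one mode \cite{gzc5,steane,schafer}, and gates in a
phase-stable standing wave have been demonstrated \cite{saner}.

The restriction to the Lamb-Dicke regime has only been relaxed. Additional
sidebands cancel the leading corrections within the rotating wave
approximation \cite{sameti,orozco} and reduce the infidelity from
$O(\eta^4)$ to $O(\eta^{10})$ \cite{sameti}. They can also cancel the leading
effect of intensity errors \cite{shapira}. Recently Stefanescu and Mintert
\cite{stef} optimized standing wave pulses for two ions numerically, with both
modes and the full nonlinearity, for a target restricted to a few low Fock
states. In all these schemes the error grows with the temperature. Gates
which hold for every state of motion are known
\cite{gzc3,duan,mizrahi,wong}, but they rest on a different interaction, in
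which each photon recoil is tied to a flip of the qubit. This mechanism is
not available when the light conserves the qubit, as it does in
Ref.~\cite{zpm} and in light shift gates.

In this paper we show that the qubit-conserving standing wave itself gives
phase gates whose error is arbitrarily small for all states of motion at
once. We make no expansion in $\eta$, and the number of pulses grows only as
a power of $\ln(1/\epsilon)$. To our knowledge no gate with an error bound
uniform in the temperature was known for this interaction. We also derive two
restrictions which every gate of this kind has to obey.

We consider $N$ two-level ions with $M$ harmonic modes in a standing wave
which is resonant with the carrier transition. The Hamiltonian is ($\hbar=1$)
\begin{equation}
H=\sum_{m=1}^M\omega_ma_m^\dagger a_m
+\lambda\sum_{j=1}^N\Omega_j(t)\sin[kx_j+\theta_j(t)]\,\sigma_x^{(j)},
\label{ham}
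\end{equation}
where $kx_j=\sum_m\eta_{jm}(a_m+a_m^\dagger)$. The Rabi frequencies
$\Omega_j$ and the phases $\theta_j$ are controlled. The constant $\lambda$
describes an unknown laser intensity and lies in a given interval
$[\lambda_-,\lambda_+]$ with $\lambda_->0$. We assume that one mode, such as
the center of mass mode, is nondegenerate and couples to all ions. We put
$\eta^2=\max_j\sum_m\eta_{jm}^2$ and call $A=\sum_j\int|\Omega_j|dt$ the
pulse area. The qubit states are the eigenstates $|\pm\rangle$ of $\sigma_x$.
A differential light shift is described by replacing $\sigma_x$ with
$\sigma_z$. We denote by $U$ the time evolution operator in the interaction
picture, and we call an instantaneous pulse a kick. Our main result is the
following.

{\em Let the $\omega_m$ be integer multiples of $2\pi/T_0$, and let $U_0$ be
any gate which is diagonal in the qubit basis. There are constants $C$ and
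$\kappa$ such that for every $0<\epsilon<1/2$ a train of at most
$C[\ln(1/\epsilon)]^\kappa$ kicks, with one kick per period $T_0$ and
$A\le C[\ln(1/\epsilon)]^\kappa$, satisfies}
\begin{equation}
\|U-U_0\otimes 1\|\le\epsilon\qquad
\mbox{for all }\lambda\in[\lambda_-,\lambda_+]. \label{main}
\end{equation}
The constants depend on $\omega_m$, $\eta_{jm}$, $\lambda_\pm$ and $U_0$.
The norm is the operator norm on the whole Hilbert space, so the state of
motion does not enter. We first prove (\ref{main}) with individually
addressed ions. Afterwards we treat a wave which is common to all ions,
pulses of finite length and incommensurate modes.

In the interaction picture $kx_j$ becomes
$X_j(t)=\sum_m\eta_{jm}(a_me^{-i\omega_mt}+a_m^\dagger e^{i\omega_mt})$. We
use a finite list of ions and times $(j_l,t_l)$, $l=1,\ldots,r$, and define
the unitary operators $w_l=\sigma_x^{(j_l)}\exp[iX_{j_l}(t_l)]$. They satisfy
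\begin{equation}
w_lw_{l'}=e^{i\gamma_{ll'}}w_{l'}w_l,\qquad
\gamma_{ll'}=2\sum_m\eta_{j_lm}\eta_{j_{l'}m}\sin\omega_m(t_l-t_{l'}).
\label{weyl}
\end{equation}
A kick of area $A_0$ and phase $\theta$ on the ion $j_l$ at the time $t_l$ is
exactly
\begin{equation}
K_l(z)=\exp[\mu(zw_l-\bar zw_l^\dagger)],\qquad z=-A_0e^{i\theta}/2,
\label{kick}
\end{equation}
with $\mu=\lambda$. For later use we let $\mu$ range over any compact set $I$
of positive numbers. After rescaling $z$ we may assume $I\subset(0,1/2]$.
Each $w_l$ returns after the time $T_0$, so the kicks and their inverses
$K_l(-z)$ can be applied in any order. Sinusoidal kicks with adjustable wave
numbers have been used for the control of an oscillator \cite{guo}. Here the
wave number is fixed.

In the Lamb-Dicke limit the gate phase comes from the commutator of two
linear forces, which is a number. For the full sine there is no such term.
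The commutator of $e^{iX}$ and $e^{iY}$, with $X$ and $Y$ linear in the
ladder operators, is a multiple of $e^{i(X+Y)}$, and it vanishes when
$X+Y=0$. Our way out is to generate an operator which has no constant term,
but whose eigenvalues differ by an integer.

Such an operator is obtained from the projection of Powers and Rieffel
\cite{rieffel}, which we recall. Let $u=e^{2\pi iy}$ and $v$ be unitary
operators with $vuv^\dagger=e^{2\pi i\nu}u$ and $0<\nu<1$. Then
$vF(y)v^\dagger=F(y+\nu)$ for every function $F$ of period one. We call a
function regular if its derivatives of order $k$ are bounded by
$C^{k+1}k^{2k}$. This Gevrey class contains the usual step and cutoff
functions built from $e^{-1/x}$. Choose $0<y_0<\min(\nu,1-\nu)$ and a regular
step $\alpha(y)$ which is $0$ for $y\le0$ and $\pi/2$ for $y\ge y_0$. On
$[0,1]$ we put
\[
f=\sin^2\alpha(y)-\sin^2\alpha(y-\nu),\quad
g=\sin\alpha(y)\cos\alpha(y),\quad b=\sin^2\alpha(y)-y.
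\]
These functions have regular periodic extensions. They satisfy
$g(y)g(y+\nu)=0$, $[f(y)+f(y+\nu)]g(y)=g(y)$ and $f-f^2=g(y)^2+g(y-\nu)^2$.
Hence $P=f+gv+v^\dagger g$ is a projection. Moreover
$f(y)-\nu=b(y)-b(y-\nu)$. If $\chi$ is a regular periodic cutoff which is $1$
on $[0,y_0]$ and $0$ on $[\nu,\nu+y_0]$, we therefore have
\begin{equation}
P-\nu=[bv,v^\dagger]+[\chi,gv]+[v^\dagger g,\chi]. \label{three}
\end{equation}
For every projection $\Pi$ which commutes with $u$ and $v$,
\begin{equation}
\exp[-2\pi i\,\Pi(P-\nu)]=\exp[2\pi i\nu\,\Pi]. \label{loop}
\end{equation}
If $\Pi$ selects a qubit state, the right side is a phase gate which does not
act on the motion. The exponent on the left side is a sum of commutators. We
now show that such exponentials can be built efficiently from kicks.

Put $w_0=e^{i\mu}$, $w^q=w_0^{q_0}w_1^{q_1}\cdots w_r^{q_r}$ and
$|q|=\sum_l|q_l|$ for $q\in\mathbb{Z}^{r+1}$. Let $e_l$ be the unit vectors,
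and define $\gamma_l(q)$ by $w_lw^q=e^{i\gamma_l(q)}w^qw_l$. For an operator
$Y$ which depends on $\mu\in I$ we introduce the norms
\begin{equation}
\|Y\|_\rho=\inf\sum_q|c_q|e^{\rho\sqrt{|q|}},\qquad
\|Y\|'_\rho=\inf\sum_q\frac{|c_q|}{d(q)}e^{\rho\sqrt{|q|}}, \label{norms}
\end{equation}
where $d(q)=\max_l|e^{i\gamma_l(q)}-1|$. The infimum is taken over all
expansions $Y=\sum_qc_qw^q$ which hold on $I$. In the second norm only terms
with $d(q)>0$ are allowed. Both norms are quotients of weighted $\ell^1$
norms and hence complete. The first is submultiplicative, and
$\|Y\|\le\|Y\|_\rho\le2\|Y\|'_\rho$ for every $\mu\in I$. We need the
following synthesis rule.

{\em Suppose that $r\ge2$ and}
\begin{equation}
\gamma_{hl}\notin\pi\mathbb{Z}\qquad
\mbox{for } h=1,2\mbox{ and }1\le l\le r,\ l\ne h. \label{generic}
\end{equation}
{\em If $G^\dagger=-G$ and $\|G\|'_\rho<\infty$ for some $\rho>0$, then $e^G$
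is within $\epsilon$, for all $\mu\in I$, of a product of kicks (\ref{kick})
whose number and total amplitude $\sum|z|$ are at most
$C[\ln(1/\epsilon)]^\kappa$.}

The proof has four steps. It corrects the remaining error repeatedly, as in
the Solovay-Kitaev theorem \cite{dn}, and gives up some regularity in each
round, as in the method of Moser \cite{moser}. The letters $C$ and $c$ denote
positive constants which may change from line to line. They do not depend on
$q$, on $\epsilon$, or on $\rho$, which we keep below a small constant
$\rho_0\le1$.

First we estimate products. The commutator $[w^p,w^q]$ is $w^{p+q}$ times a
number of modulus $|\exp[i\sum_lp_l\gamma_l(p+q)]-1|\le|p|\,d(p+q)$. Since
$|p|e^{-\rho\sqrt{|p|}/2}\le3\rho^{-2}$, we find
\begin{equation}
\|[Y,Y']\|'_{\rho/2}\le3\rho^{-2}\|Y\|_\rho\|Y'\|_\rho. \label{comm}
\end{equation}
If $\sum_n\|Y_n\|_\rho\le\delta\le c$, it follows that
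\begin{equation}
\prod_ne^{Y_n}=\exp\Big(\sum_nY_n+Y_*\Big),\qquad
\|Y_*\|'_{\rho/2}\le C\rho^{-2}\delta^2. \label{bch}
\end{equation}
To see this, generate the product by a piecewise constant $Y(t)$ and let
$Z(t)$ be the logarithm of the partial product. Then $\|Z\|_\rho\le C\delta$
and $\dot Z=Y+[Z,\psi({\rm ad}_Z)Y]$, where $\psi(x)=1/(e^x-1)-1/x$ is
analytic near zero. Integration and (\ref{comm}) give (\ref{bch}).

Second we estimate Fourier series. Let $\chi$ be a fixed regular function on
a torus, and let $\Phi$ be a fixed vector of real analytic functions near its
support. Let $\beta$ be a real vector with $1+|\beta|\le D$. A component of
$\Phi$ may be an angle if its coefficient is an integer. Then the Fourier
coefficients $F_n$ of $F=\chi e^{i\beta\cdot\Phi}$ obey
\begin{equation}
\sum_n|F_n|e^{\rho\sqrt{|n|}}\le CD^Ce^{C\rho\sqrt D}. \label{fourier}
\end{equation}
Indeed, Cauchy's estimate on discs of radius $ck/(D+k)$ bounds the $k$-th
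derivative of $e^{i\beta\cdot\Phi}$ along a coordinate by $[C(D+k)]^k$. By
the Leibniz rule the $k$-th derivative of $F$ is at most $C[C(D+k^2)]^k$. For
$|n|\ge C'D$, with a large constant $C'$, we integrate by parts
$k=\lceil\sqrt{|n|/C'}\rceil$ times and get $|F_n|\le Ce^{-c\sqrt{|n|}}$. The
other coefficients are bounded by $C$, and (\ref{fourier}) follows. A kick is
such a function of $\mu$ and of the phase of $w_l$, with a cutoff in $\mu$
which is $1$ on $I$. Thus
\begin{equation}
\|K_l(z)\|_\rho\le CD^Ce^{C\rho\sqrt D},\qquad D=1+|z|. \label{kicknorm}
\end{equation}

Third we generate the monomials $w^q$. The relation (\ref{weyl}) gives
\begin{equation}
K_l(z)w^qK_l(-z)=w^q\exp(z\zeta-\bar z\zeta^\dagger),\qquad
\zeta=\mu(e^{i\gamma_l(q)}-1)w_l. \label{conj}
\end{equation}
The operator $\zeta$ is normal, and its spectrum lies in the unit disc. For
$z=(n_2+in_1)/2$ the exponential equals
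$\exp[i(n_1{\rm Re}\,\zeta+n_2{\rm Im}\,\zeta)]$. Let $F$ be a smooth
function supported in $|\zeta|<2$. If we sum (\ref{conj}) over
$n\in\mathbb{Z}^2$ with the Fourier coefficients of $F$, then $w^q$ is
replaced by $w^qF(\zeta)$. We call this linear operation a move.

By (\ref{generic}) there is $c_0>0$ such that $|e^{i\gamma_{hl}}-1|$ and
$|e^{2i\gamma_{hl}}-1|$ are at least $2c_0$ for $h=1,2$ and $l\ne h$. We say
that the direction $l$ is open at $q$ if $|e^{i\gamma_l(q)}-1|\ge c_0$. In
this case the spectrum of $\zeta$ lies in a fixed annulus. Let $\chi$ be a
regular cutoff which is $1$ on this annulus and vanishes near zero. We use
three moves.
\begin{itemize}
\item[(a)] If $l$ is open, $F=\chi\,(\zeta/|\zeta|)^n$ turns $w^q$ into
$w^{q+ne_l}$, up to a phase, for any integer $n$. The direction $l$ stays
open, so this move can be reversed.
\item[(b)] For $q=e_1$ and $l=2$ we have $|\zeta|=c_1\mu$ with a fixed
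$c_1>0$. The function $F=\chi\,(c_1/|\zeta|)^k\exp(iq_0|\zeta|/c_1)$, with
$k=1$ or $2$, multiplies $w_1$ by $\mu^{-k}w_0^{q_0}$.
\item[(c)] For any $l$, a regular $F$ which equals $\zeta$ on the unit disc
turns $w^q$ into $\mu(e^{i\gamma_l(q)}-1)w^{q+e_l}$, up to a phase.
\end{itemize}

We claim that every $q$ with an open direction is joined to $e_1+q_0e_0$ by
at most $2r+1$ moves (a), each of length at most $C(1+|q|)$. The choice of
$c_0$ has the following consequence. If $l\ne l'$ and one of them is $1$ or
$2$, then $l$ fails to be open at no more than one of the points $q$,
$q+e_{l'}$, $q+2e_{l'}$. So after at most one move some $h\in\{1,2\}$ is
open. Let $h'$ be the other of these two directions. For $l=3,\ldots,r$ in
turn, we move by $0$, $e_h$ or $2e_h$ to a point $q'$ such that $l$ is open
at $q'$ and $h'$ is open at $q'-q'_le_l$. This is possible because each
condition excludes at most one of the three choices. Then we move to
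$q'-q'_le_l$ and exchange the names $h$ and $h'$. When $q_3,\ldots,q_r$ have
been removed, we set $q_h=1$, which opens $h'$, and then $q_{h'}=0$. If this
ends at $e_2$, we continue through $e_1+e_2$ to $e_1$. This proves the claim.

We now start from $\mu w_1$. If $q$ has an open direction, we reach $w^q$ by
the move (b) with $k=1$, followed by the reversed path. If it has none and
$d(q)>0$, we take $l$ with $|e^{i\gamma_l(q)}-1|=d(q)$. A direction
$h\in\{1,2\}$ with $h\ne l$ is then open at $q-e_l$. We reach
$\mu^{-1}w^{q-e_l}$ by taking $k=2$, and we finish with (c). In both cases we
have used a number $p\le2r+3$ of moves, and (\ref{fourier}) applies to each
of them. Therefore
\begin{equation}
d(q)w^q=\sum_nc_{qn}V_n\,\mu w_1V_n^\dagger,\qquad
\sum_n|c_{qn}|e^{\rho\sqrt{|n|}}\le CD^Ce^{C\rho\sqrt D}, \label{mono}
\end{equation}
with $D=1+|q|$. Here $V_n$ is a product of $p$ kicks whose amplitudes are
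given by $n\in\mathbb{Z}^{2p}$. The label $n$ also includes the sequence of
directions, for which there are finitely many possibilities.

Fourth we iterate. Let $G^\dagger=-G$ and $\|G\|'_\rho\le\delta\le1/2$. We
use (\ref{mono}) with the parameter $\rho_1=c\rho$, where $c$ is so small
that the bound in (\ref{mono}) is at most $C\rho^{-C}e^{\rho\sqrt{|q|}}$. We
insert it into the expansion of $G$ and take the anti-Hermitian part. This
gives
\begin{equation}
G=\sum_nY_n,\qquad Y_n=V_n\,\mu(z_nw_1-\bar z_nw_1^\dagger)V_n^\dagger,
\label{dec}
\end{equation}
with $\sum_n|z_n|e^{\rho_1\sqrt{|n|}}\le C\rho^{-C}\delta$. Each
$e^{Y_n}=V_nK_1(z_n)V_n^\dagger$ is a train of at most $4r+7$ kicks. The
identity $VYV^\dagger=Y+[V,YV^\dagger]$, together with (\ref{comm}),
(\ref{kicknorm}) and $d(e_1)>0$, shows that
\[
\|Y_n\|'_{\rho_2}\le C\rho^{-C}|z_n|e^{\rho_1\sqrt{|n|}/2}
\]
for $\rho_2=c\rho_1$ with a small enough $c$. Let $B$ be the product of the
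$e^{Y_n}$ with $\sqrt{|n|}\le2\ln(1/\delta)/\rho_1$. The norms
$\|Y_n\|'_{\rho_2}$ of the omitted terms add up to at most
$C\rho^{-C}\delta^2$. We apply (\ref{bch}) to $B^{-1}e^G$ and obtain a
constant $\Lambda\ge2$ such that
\begin{equation}
e^G=Be^{\tilde G},\qquad \tilde G^\dagger=-\tilde G,\qquad
\|\tilde G\|'_{\rho/\Lambda}\le\Lambda\rho^{-\Lambda}\delta^2 \label{step}
\end{equation}
whenever $\Lambda\rho^{-\Lambda}\delta\le1$. The number and the total
amplitude of the kicks in $B$ are at most $C[\ln(1/\delta)/\rho]^C$.

Put $\rho^{(k)}=\rho\Lambda^{-k}$ and $\delta_k=\delta_0^{(3/2)^k}$. For a
small enough $\delta_0$ we have
$\Lambda(\rho^{(k)})^{-\Lambda}\le\delta_k^{-1/2}$ for all $k\ge0$. Choose an
integer $n_0$ with $\|G/n_0\|'_\rho\le\delta_0$ and start (\ref{step}) from
$G/n_0$. After $k$ rounds the remaining exponent has operator norm at most
$2\delta_k$. The resulting train, repeated $n_0$ times, is within
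$2n_0\delta_k$ of $e^G$. This is below $\epsilon$ for some $k$ with
$(3/2)^k\le C\ln(1/\epsilon)$. For this $k$ both $1/\rho^{(k)}$ and
$\ln(1/\delta_k)$ are bounded by a constant times a power of
$\ln(1/\epsilon)$. The synthesis rule is proved.

To obtain the phase gate it remains to choose the list $(j_l,t_l)$. For each
ion $j$ we include the $3^M$ times $t=\sum_m2\pi n_m/(3\omega_m)$ with
$n_m\in\{0,1,2\}$, counted with repetitions. The operators $X_j(t)$ at these
times add up to zero, and their number is odd. The product of the
corresponding $w_l$ is thus $\sigma_x^{(j)}$, up to a phase. Hence the
projection $\Pi_s$ on a qubit basis state $s$ is a finite combination of
monomials. Write $U_0=\sum_se^{2\pi i\nu_s}\Pi_s$ with $0\le\nu_s<1$. The
function $\gamma(t)=2\sum_m\eta_{1m}^2\sin\omega_mt$ takes all small positive
values. For each $\nu_s\ne0$ we can therefore find a time $t$ and an integer
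$n$ with $n\gamma(t)=2\pi\nu_s$. We include kicks on the first ion at the
times $0$ and $t$. We take for $u$ the first of the two operators $w_l$, and
for $v$ the $n$-th power of the second. This defines a projection $P_s$.
Finally we add two kicks on the first ion and number them $1$ and $2$. As
functions of their times, the $\gamma_{hl}$ are analytic, and they are not
constant because of the common nondegenerate mode. So (\ref{generic}) holds
for almost all choices of these two times. By (\ref{three}), (\ref{comm}) and
(\ref{fourier}) the operator
\begin{equation}
G=-2\pi i\sum_{s:\,\nu_s\ne0}\Pi_s(P_s-\nu_s)
\end{equation}
has a finite norm $\|G\|'_\rho$ for small $\rho$. By (\ref{loop}) we have
$e^G=U_0\otimes1$. The synthesis rule now gives (\ref{main}).

As a first application we take the model of Ref.~\cite{zpm}, but without the
Lamb-Dicke approximation. There is one mode, and all ions see the same wave,
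so that the interaction is $\lambda\Omega\sin(kx+\theta)J_x$ with
$J_x=\sum_j\sigma_x^{(j)}$. Nothing happens for $J_x=0$. On the other states
this is our problem for a single ion, with $J_x/|J_x|$ in place of $\sigma_x$
and with $\mu=\lambda|J_x|$. The intervals of $\mu$ which belong to different
values of $|J_x|$ are disjoint if $\lambda_+/\lambda_-<N/(N-2)$, which is no
restriction for $N=2$. The projection on an eigenvalue of $|J_x|$ is then a
regular cutoff function of $\mu$ and can be included in $\Pi_s$. Hence
(\ref{main}) holds without individual addressing for every gate
$U_0=\exp[i\varphi(J_x)]$, up to a global phase. For two ions this includes
the controlled phase gate $\exp[i\pi(J_x^2+2J_x)/8]$ of Ref.~\cite{zpm}. The
function $\varphi$ need not be quadratic. For example, we can change the sign
of $|+\cdots+\rangle$ alone, which is the controlled phase gate of $N$
qubits.

Maximally entangled states \cite{ms,zpm} are obtained in the same way. The
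operator $\prod_j\sigma_x^{(j)}=(-1)^{(N-J_x)/2}$ is a function of $J_x$. For
even and odd $N$ it exchanges the ground and excited states $|g\rangle$ and
$|e\rangle$ of all ions, so that
\begin{equation}
\exp\Big[\frac{i\pi}{4}\prod_j\sigma_x^{(j)}\Big]|g\cdots g\rangle
=\frac{|g\cdots g\rangle+i|e\cdots e\rangle}{\sqrt2}.
\end{equation}
This state is thus prepared with error $\epsilon$ for every $\eta$ and at
every temperature.

For two ions a common wave is also sufficient when both modes are kept. Let
$kx_{1,2}=\eta_1(a_1+a_1^\dagger)\pm\eta_2(a_2+a_2^\dagger)$, and label a
kick by the mode phases $\phi_m=\omega_mt$. A shift of $\phi_2$ by $\pi$
exchanges the commuting operators $X_1$ and $X_2$. Two equal kicks at
$(\phi_1,\phi_2)$ and $(\phi_1,\phi_2+\pi)$ therefore combine to
\begin{equation}
\exp\{-i\lambda A_0J_x[\sin(X_1+\theta)+\sin(X_2+\theta)]\}.
\end{equation}
The second kick can equally be applied at $(\phi_1+\pi,\phi_2)$, with
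$\pi-\theta$ in place of $\theta$. We use such pairs at $(0,0)$ and at a
point with
\begin{equation}
\eta_1^2\sin\phi_1=\eta_2^2\sin\phi_2=\frac{\pi}{16n}, \label{two}
\end{equation}
where $n$ is a positive integer. By (\ref{weyl}), both operators $X_1$ then
commute with both operators $X_2$. For $J_x=\pm2$ we obtain two commuting and
unitarily equivalent copies of our problem, with $r=2$ and
$\gamma_{21}=\pi/(4n)$. With $u=w_1$, $v=w_2^n$ and $\Pi=1$ each copy yields
the phase $\pi/4$. The result is the maximally entangling gate
$\exp(i\pi J_x^2/8)$, again with ${\rm polylog}(1/\epsilon)$ kicks. As an
example, transverse modes can be tuned to $\omega_1:\omega_2=3:2$, so that
$3\eta_1^2=2\eta_2^2$. Half a period shifts $\phi_1$ by $\pi$ and restores
$\phi_2$. Condition (\ref{two}) holds for $(\phi_1,\phi_2)=(3\phi,2\phi)$
with $\cos\phi=-1/4$ and $\sin\phi<0$, if the wave number is chosen such that
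$\eta_2^2=\pi/(2\sqrt{15}\,n)$. In this case (\ref{main}) holds for two ions
with both modes and one common wave.

Next we allow pulses of finite length and arbitrary mode frequencies. Replace
each kick by a rectangular pulse of the same area, during which all mode
phases stay within $\delta$ of their nominal values modulo $2\pi$. Let $X$
and $X'$ be the nominal and the actual operator $X_j$. For a state $\psi$
with mean total phonon number $n$, Duhamel's formula gives
\[
\|(e^{\pm iX'}-e^{\pm iX})\psi\|\le\|(X'-X)\psi\|+\tfrac12|[X,X']|
\le2\eta\delta\sqrt{n+1}+\eta^2\delta .
\]
A kick of area $A_0$ changes $a_m$ by an operator of norm at most
$\lambda A_0|\eta_{jm}|$. Along the ideal train $\sqrt n$ thus grows by at
most $\lambda\eta A$. If the initial mean phonon number is at most $\bar n$,
the final state, or its purification, changes by at most
\begin{equation}
\lambda\eta A\,\delta\,(2\sqrt{\bar n}+2+2\lambda\eta A+\eta). \label{finite}
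\end{equation}
For any frequencies, Dirichlet's approximation theorem provides waiting times
after which all mode phases return as closely as we wish. So in every trap
which we have admitted the error is at most $2\epsilon$, with a number of
pulses and an area that do not depend on $\bar n$. Only the length of the
pulses and the waiting times depend on it. For the axial modes of two ions
$\omega_2/\omega_1=\sqrt3$ is irrational, and every pair $(\phi_1,\phi_2)$ is
approached. Condition (\ref{two}) can then be met for all $\eta_1$ and
$\eta_2$ by taking $n$ large. The same conclusion therefore holds with a
common wave in the setting of Ref.~\cite{stef}.

We finally derive the two restrictions. The first shows that the independence
of the intensity is forced by the independence of the motion. It uses the
determinant of de la Harpe and Skandalis \cite{hs}; see also
Ref.~\cite{exel}. Fix a qubit basis state and the times of the kicks. On the
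norm closure of the span of the displacement operators, let $\tau(Y)$ be the
phase space average of the expectation value of $Y$ in a coherent state. It
is $1$ for the identity and $0$ for every nonzero displacement. Hence
$\tau(YY')=\tau(Y'Y)$ and $|\tau(Y)|\le\|Y\|$. Let the amplitudes of the
kicks vary along a smooth path on which $U$ stays within $\epsilon<1$ of some
phase factor $e^{i\varphi}$. The number
\begin{equation}
\varphi_0=\varphi-i\tau[\ln(e^{-i\varphi}U)]
\end{equation}
does not depend on the choice of $\varphi$, modulo $2\pi$, and
$|\varphi_0-\varphi|\le2\arcsin(\epsilon/2)$. Its differential is
$-i\tau(U^\dagger dU)$. This vanishes, because $U^\dagger dU$ is a linear
combination of conjugates of the $w_l$ and $w_l^\dagger$. {\em The gate phase
therefore changes by at most $4\arcsin(\epsilon/2)$ along the path.} In the
Lamb-Dicke limit the entangling phase is proportional to $\Omega^2$. In our
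scheme it is $2\pi\tau(P)=2\pi\nu$, which is fixed by the Lamb-Dicke
parameters and the timing.

The second restriction concerns the area. {\em Let any pulses in (\ref{ham})
give $\|U-U_0\otimes W\|\le\epsilon<1/3$, where $W$ is a unitary operator on
the motion and $U_0$ is a two-qubit phase gate with
$\varphi_{++}-\varphi_{+-}-\varphi_{-+}+\varphi_{--}=\pi$. Then}
\begin{equation}
\lambda A>\frac{1}{6\eta^2}. \label{lower}
\end{equation}
The linearized gate $\exp(i\pi J_x^2/8)$ of Ref.~\cite{zpm} has
$\lambda A=\pi/\eta$ for two ions. For small $\eta$ no reshaping of that
pulse at a comparable area can make it work for all states of motion.

For the proof suppose that $\lambda\eta^2A\le1/6$. There are qubit basis
states $s$ and $s'$ whose phase difference $\varphi$ has $\cos\varphi\le0$.
Let $U_s$ and $U_{s'}$ be the corresponding blocks of $U$. Then
$V=U_s^\dagger U_{s'}$ obeys $\|V-e^{i\varphi}\|\le2\epsilon$. Let $R$ be the
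vector of the $2M$ quadratures, with $[R_a,R_b]=i{\cal J}_{ab}$. The operator
$V$ is generated by a Hamiltonian $h(R,t)$ which is a sum of plane waves
$\sin(q\cdot R+\theta)$, with $0<c\le|q|^2\le2\eta^2$ and total area
$2\lambda A$. Here we stretch each kick to a time interval on which $q$ is
constant. Let $\xi$ solve the classical equation $\dot\xi={\cal J}\nabla h$
with initial value $\xi_0$, and put
\[
S=\tfrac12\,\xi_0\cdot{\cal J}\xi
-\int_0^t\big(h+\tfrac12\,\xi\cdot{\cal J}\dot\xi\big)dt' .
\]
We follow a coherent state along this trajectory, as in Ref.~\cite{hepp}, and
linearize $h$ around $\xi$. The remainder of each sine, applied to the
coherent state $|\xi\rangle$, has norm at most $\sqrt3\eta^2/2$. Duhamel's
formula shows that $\langle\xi_0|V|\xi_0\rangle$ differs from
$\exp(iS-|\xi-\xi_0|^2/4)$ by at most $\sqrt3\lambda\eta^2A<1/3$. At the
final time we thus have
\begin{equation}
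\big|e^{iS-|\xi-\xi_0|^2/4}-e^{i\varphi}\big|\le2\epsilon+\tfrac13<1
\qquad\mbox{for all }\xi_0. \label{contra}
\end{equation}
Since $\cos\varphi\le0$, this is impossible if $\inf|S|=0$.

To show that $\inf|S|=0$, we regard $S$ as a function of the midpoint
$y=(\xi_0+\xi)/2$. The time integral of the norm of the Hessian of $h$ is at
most $4\lambda\eta^2A\le2/3$. Hence
$\|\partial\xi/\partial\xi_0-1\|\le e^{2/3}-1<1$. It follows that $y$ is a
global coordinate, and that the norm of $Q=\partial\xi/\partial y-1$ is
bounded by a constant less than one. Variation of the action gives
$dS=-h\,dt-(\xi-\xi_0)\cdot{\cal J}dy$. Thus $\partial_tS=-h(\xi,t)$ and
$Q=-{\cal J}S''/2$, where $S''$ is the Hessian of $S$. Moreover $S$ and its
first two derivatives are bounded. For functions $F$ of compact support we
consider
\[
E[F]=\int dy\,F\int_0^1dx\,\det(1-x{\cal J}F''/2),
\]
which is a form of the Calabi invariant \cite{calabi}. Its time derivative is
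$\int dy\,\dot F\det(1-{\cal J}F''/2)$. Indeed, the term of order $x^k$ in
the determinant is a linear combination of $k\times k$ minors of $F''$. In
Fourier space the integral of $F$ times such a minor has a kernel
proportional to $\delta(q_0+\cdots+q_k)$ times a product of two $k\times k$
minors of the matrix $(q_1,\ldots,q_k)$. This kernel is symmetric in all
$k+1$ wave vectors. Differentiation therefore gives a factor $k+1$, which
cancels $\int_0^1x^kdx$.

Now let $F$ be $S$ times a cutoff which is $1$ on a cube of side $L$ and
falls to zero in a layer of unit width. Since $\det(1+Q)\,dy=d\xi$, the
derivative $\dot E$ equals $-\int h\,d\xi$ over the image of the cube, up to
$O(L^{2M-1})$. This image differs from the cube by a layer of bounded width,
and $h$ is a sum of plane waves. So $\dot E$, and hence $E$, is
$O(L^{2M-1})$. On the cube the weight $\det(1+xQ)$ is bounded below by a
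positive constant. If $S$ stayed away from zero it would have a fixed sign,
and $|E|$ would grow as $L^{2M}$. Hence $\inf|S|=0$. This contradicts
(\ref{contra}) and proves (\ref{lower}).

In summary, a resonant standing wave can implement arbitrary phase gates and
prepare GHZ states without the Lamb-Dicke approximation and without a
rotating wave approximation for the vibration. For commensurate modes the
error bound holds for all states of motion and for a whole interval of
intensities, at a cost polylogarithmic in the inverse error. The price is a
train of pulses in place of the single pulse of Ref.~\cite{zpm}, and
(\ref{lower}) shows that a larger area cannot be avoided for small $\eta$.
The result is one of principle. It assumes harmonic motion with known
$\omega_m$ and $\eta_{jm}$, and we have not estimated the constants $C$ and
$\kappa$, which we expect to be large. For incommensurate modes the duration
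of our gate grows with the temperature and is not shown to be
polylogarithmic. It remains open whether the order $\eta^{-2}$ can be
attained, and whether a common wave suffices for more than two ions when all
modes are kept.

\begin{thebibliography}{99}
\bibitem{shor} P. W. Shor, SIAM J. Comput. {\bf 26}, 1484 (1997).
\bibitem{cz} J. I. Cirac and P. Zoller, Phys. Rev. Lett. {\bf 74}, 4091 (1995).
\bibitem{sm} A. S{\o}rensen and K. M{\o}lmer, Phys. Rev. Lett. {\bf 82}, 1971
(1999); Phys. Rev. A {\bf 62}, 022311 (2000).
\bibitem{msj} G. J. Milburn, S. Schneider and D. F. V. James, Fortschr. Phys.
{\bf 48}, 801 (2000).
\bibitem{leib} D. Leibfried {\em et al.}, Nature {\bf 422}, 412 (2003).
\bibitem{zpm} X. Zou, K. Pahlke and W. Mathis, arXiv:quant-ph/0204171.
\bibitem{gzc5} J. J. Garc\'{\i}a-Ripoll, P. Zoller and J. I. Cirac, Phys.
Rev. A {\bf 71}, 062309 (2005).
\bibitem{steane} A. M. Steane, G. Imreh, J. P. Home and D. Leibfried, New J.
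Phys. {\bf 16}, 053049 (2014).
\bibitem{schafer} V. M. Sch\"afer {\em et al.}, Nature {\bf 555}, 75 (2018).
\bibitem{saner} S. Saner {\em et al.}, Phys. Rev. Lett. {\bf 131}, 220601
(2023).
\bibitem{sameti} M. Sameti, J. Lishman and F. Mintert, Phys. Rev. A
{\bf 103}, 052603 (2021).
\bibitem{orozco} M. Orozco-Ruiz, W. Rehman and F. Mintert, arXiv:2404.12961.
\bibitem{shapira} Y. Shapira, S. Cohen, N. Akerman, A. Stern and R. Ozeri,
Phys. Rev. Lett. {\bf 130}, 030602 (2023).
\bibitem{stef} L. Stefanescu and F. Mintert, arXiv:2607.13166.
\bibitem{gzc3} J. J. Garc\'{\i}a-Ripoll, P. Zoller and J. I. Cirac, Phys.
Rev. Lett. {\bf 91}, 157901 (2003).
\bibitem{duan} L.-M. Duan, Phys. Rev. Lett. {\bf 93}, 100502 (2004).
\bibitem{mizrahi} J. Mizrahi {\em et al.}, Phys. Rev. Lett. {\bf 110}, 203001
(2013).
\bibitem{wong} J. D. Wong-Campos, S. A. Moses, K. G. Johnson and C. Monroe,
Phys. Rev. Lett. {\bf 119}, 230501 (2017).
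\bibitem{guo} L. Guo, T. Huang and L. Du, arXiv:2410.17069.
\bibitem{rieffel} M. A. Rieffel, Pacific J. Math. {\bf 93}, 415 (1981).
\bibitem{dn} C. M. Dawson and M. A. Nielsen, Quantum Inf. Comput. {\bf 6}, 81
(2006).
\bibitem{moser} J. Moser, Proc. Natl. Acad. Sci. USA {\bf 47}, 1824 (1961).
\bibitem{ms} K. M{\o}lmer and A. S{\o}rensen, Phys. Rev. Lett. {\bf 82}, 1835
(1999).
\bibitem{hs} P. de la Harpe and G. Skandalis, Ann. Inst. Fourier {\bf 34},
no.~1, 241 (1984).
\bibitem{exel} R. Exel, Pacific J. Math. {\bf 127}, 31 (1987).
\bibitem{hepp} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{calabi} E. Calabi, in {\em Problems in Analysis}, edited by R. C.
Gunning (Princeton University Press, Princeton, 1970), p.~1.
\end{thebibliography}

\end{document}
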